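\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rs}{\mathbb{R}^n_*}
\newcommand{\uH}{\overline{H}}
\newcommand{\lH}{\underline{H}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Exceptional boundary sets for the $p$-Laplace equation]{Exceptional boundary sets for the $p$-Laplace equation with bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem
\[
\Delta_p u=0 \text{ in } \Omega,\qquad u=f \text{ on } \bd,
\]
where $\Omega\subset\Rn$ is any bounded domain, $2\le n<p<\infty$, and $f$ is an arbitrary bounded function. We prove that the Perron solutions do not change when $f$ is modified on a countable set containing no isolated point of $\bd$. The same holds for a class of uncountable sets, which in a ball can have Hausdorff dimension $n-1$. It follows that Lindel\"of's extended comparison principle holds for pairs of $p$-harmonic functions, and that every bounded function with countably many discontinuities is resolutive.
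\end{abstract}

\maketitle

\section{Introduction}

A basic question about the Dirichlet problem is which parts of the boundary can be ignored. For the Laplace equation, Lindel\"of's extended maximum principle says that two bounded harmonic functions coincide if their boundary values agree outside a finite set. This is what makes the problem well posed for data with a few discontinuities. The proof applies the maximum principle to the difference of the two functions, and so it depends on linearity.

In this article we study the same question for
\begin{equation}\label{eq}
\begin{cases}
\Delta_p u:=\divg(|\nabla u|^{p-2}\nabla u)=0 & \text{in }\Omega,\\
u=f&\text{on }\bd .
\end{cases}
\end{equation}
Throughout, $\Omega\subset\Rn$ is a bounded domain and
\[
2\le n<p<\infty .
\]
This is the range in which every point has positive $p$-capacity. For a bounded function $f:\bd\to\R$, let $\mathcal U_f$ be the class of $p$-superharmonic functions $u$ in $\Omega$ that are bounded below and satisfy $\liminf_{x\to y}u(x)\ge f(y)$ for all $y\in\bd$. The upper and lower Perron solutions of \eqref{eq} are
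\[
\uH f=\inf_{u\in\mathcal U_f}u,\qquad \lH f=-\uH(-f).
\]
If they agree, $f$ is called resolutive and the common value is denoted by $Hf$. The $p$-harmonic measure of $E\subset\bd$ is $\omega_p(E)=\uH\chi_E$.

We call a compact set $K\subset\bd$ \emph{sparse} if for every $z\in K$ and every $\Lambda>1$ there are arbitrarily small $t>0$ such that
\begin{equation}\label{sparse}
\bd\cap\{|x-z|=t\}\neq\emptyset
\quad\text{and}\quad
K\cap\{t/\Lambda\le|x-z|\le\Lambda t\}=\emptyset .
\end{equation}
A single point is sparse exactly when it is not isolated in $\bd$. Our main result is the following invariance theorem.

\begin{theorem}\label{main}
Let $Z\subset\bd$ be a countable set containing no isolated point of $\bd$ or, more generally, a subset of a countable union of sparse compact sets. If $f,g:\bd\to\R$ are bounded and $f=g$ on $\bd\setminus Z$, then
\[
\uH f=\uH g\qquad\text{and}\qquad \lH f=\lH g .
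\]
\end{theorem}

No regularity is required of $\Omega$, and $f$ need not be measurable. For countable sets the condition on $Z$ is also necessary, see Remark \ref{sharp}.

The nonlinear Perron method is developed in \cite[Chapter 9]{HKM}. The question of which perturbations leave its solutions unchanged is known as the invariance problem, see \cite{BBSj}. Bj\"orn, Bj\"orn and Shanmugalingam \cite{BBS} showed that continuous data may be changed on a set of $p$-capacity zero. When $p>n$, only the empty set has capacity zero. A model case in this range is Baernstein's question whether a finite union of open arcs on the circle has the same $p$-harmonic measure as its closure. It was answered in \cite{BBS2} for $p<2$, and by Bj\"orn \cite{Bj} for $p>2$. The latter paper treats planar data with jumps at corner points, and it also contains invariance results for continuous data. See \cite{Bj2} for further results of this kind.

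The result closest to ours is due to Kim \cite{Kim}, who used the tug-of-war game of Peres and Sheffield \cite{PS}. He proved that a \emph{continuous} function can be modified arbitrarily on a countable set $Z$, without affecting the Perron solution, if and only if $\omega_p(Z)=0$. The passage from continuous to general data is not a formality. Llorente, Manfredi and Wu \cite{LMW} showed that for $p\ne2$ the boundary of a half plane is a finite union of sets of $p$-harmonic measure zero. Thus a set that is invisible for the datum $0$ can be visible for another datum. As far as we know, Theorem \ref{main} was open even when $\Omega$ is a ball in $\R^3$, $Z$ is one point, and $f$ is continuous away from that point.

The difficulty is the following. If $f$ is continuous at $z$, its solution is almost constant near $z$, and one essentially compares a solution with a constant. For general $f$, both solutions may oscillate at every scale near $z$. Blowing up produces two $p$-harmonic functions whose difference has an interior maximum, and nothing is known about their critical sets. The strong comparison principle would finish the argument. It holds in the plane \cite{Man}, but it is a well known open problem for $n\ge3$ and $p\ne2$. The method of Damascelli and Sciunzi \cite{DS1,DS2}, which rests on Sobolev inequalities with weight $|\nabla u|^{p-2}$, needs a nonvanishing source term and does not apply to \eqref{eq}.

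We therefore prove a global substitute for the strong comparison principle. It is exactly what the limiting problem requires, and it makes no assumption on critical points.

\begin{theorem}\label{limit}
Let $D$ be an open proper subset of $\Rn\setminus\{0\}$. Let $u,v$ be bounded $p$-harmonic functions in $D$ such that
\[
\limsup_{x\to y}\,(v-u)(x)\le0\qquad\text{for all } y\in\partial D\setminus\{0\}.
\]
If $M:=\sup_D(v-u)>0$, then $v-u<M$ everywhere in $D$.
\end{theorem}

The proof has three ingredients. First, $p>n$ is the range in which the Bochner formula and the refined Kato inequality give a Hardy type inequality for the weight $|\nabla u|^{p-2}$. The pointwise computation behind it is the one used by Sarsa \cite{Sar}, following \cite{DPZZ}, to prove Sobolev regularity. Second, among sufficiently many disjoint bands of values just below $M$, one occupies a small fraction of half of the annuli around the origin. A hole filling argument in the spirit of Widman \cite{Wid} then makes the energy of that band arbitrarily small. Third, Morrey's inequality bounds the same energy from below. We do not prove the local strong comparison principle.

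The article is organized as follows. Section \ref{prelim} fixes the notation and recalls the standard facts that we use. Section \ref{estimates} contains the estimates for the difference of two solutions and the proof of Theorem \ref{limit}. Theorem \ref{main} is proved in Section \ref{invariance}, and the weighted inequality in Section \ref{weighted}. In Section \ref{unique} we derive the consequences for uniqueness and resolutivity, and we discuss sharpness.

\section{Preliminaries}\label{prelim}

We write $\Rs=\Rn\setminus\{0\}$, and $B_r(x)$ is the open ball with centre $x$ and radius $r$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $n$ and $p$ unless we say otherwise.

A $p$-harmonic function is a continuous weak solution of $\Delta_pu=0$. It belongs to $C^{1,\gamma}_{\rm loc}$ for some $\gamma=\gamma(n,p)>0$, and it is smooth where its gradient does not vanish. If $|u|\le1$ in $B_r(x)$, then
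\begin{equation}\label{C1}
r\sup_{B_{r/2}(x)}|\nabla u|+r^{1+\gamma}[\nabla u]_{C^{0,\gamma}(B_{r/2}(x))}\le C,
\end{equation}
see \cite{DiB,Lew,Tol}. Hence a locally bounded sequence of $p$-harmonic functions has a subsequence converging in $C^1_{\rm loc}$ to a $p$-harmonic function. We also use Harnack's inequality and the weak comparison principle \cite[Chapters 6 and 7]{HKM}. Since $p>2$, for all $a,b\in\Rn$ we have
\begin{equation}\label{vector}
\begin{aligned}
(|b|^{p-2}b-|a|^{p-2}a)\cdot(b-a)&\ge c\,(|a|+|b|)^{p-2}|b-a|^2,\\
\big||b|^{p-2}b-|a|^{p-2}a\big|&\le C(|a|+|b|)^{p-2}|b-a| .
\end{aligned}
\end{equation}

The following facts can be found in \cite[Chapter 9]{HKM}. For bounded $f$, the Perron solutions are $p$-harmonic, depend monotonically on $f$, and satisfy $\inf f\le\lH f\le\uH f\le\sup f$. Because $p>n$, every boundary point is regular. That is, each $\varphi\in C(\bd)$ is resolutive, and $H\varphi$ extends continuously to $\overline\Omega$ with boundary values $\varphi$.

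\begin{lemma}\label{lsc}
\begin{enumerate}
\item If $\varphi_j\in C(\bd)$ increase pointwise to a bounded function $\Phi$, then $H\varphi_j\to\uH\Phi$.
\item If $|f|\le1$, then $\uH f$ is the pointwise infimum of $\uH\Phi$ over all lower semicontinuous $\Phi$ with $f\le\Phi\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The increasing limit $U=\lim H\varphi_j$ is $p$-harmonic, and $U\le\uH\Phi$. For $y\in\bd$ we have $\liminf_{x\to y}U(x)\ge\varphi_j(y)$ for every $j$. Hence $U\in\mathcal U_\Phi$, and so $U\ge\uH\Phi$.

(2) Given $u\in\mathcal U_f$, set $\Phi(y)=\min\{1,\liminf_{x\to y}u(x)\}$. Then $\Phi$ is lower semicontinuous, $f\le\Phi\le1$, and $u\in\mathcal U_\Phi$. Thus $\uH f\le\uH\Phi\le u$.
\end{proof}

\section{Estimates for the difference of two solutions}\label{estimates}

Let $W\subset\Rn$ be open. We say that a triple $(D,u,v)$ is \emph{admissible in $W$} if $D\subset W$ is open, $u$ and $v$ are $p$-harmonic in $D$ with $|u|,|v|\le1$, and the function
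\[
h=\begin{cases}(v-u)_+&\text{in }D,\\ 0&\text{in }W\setminus D\end{cases}
\]
is continuous in $W$. In $D$ we put
\[
G=|\nabla u|+|\nabla v|,\qquad \rho=G^{p-2},\qquad Y=|\nabla v|^{p-2}\nabla v-|\nabla u|^{p-2}\nabla u .
\]
Then $\divg Y=0$ weakly in $D$. By \eqref{vector}, on the set $\{h>0\}$ we have
\begin{equation}\label{Y}
Y\cdot\nabla h\ge c\rho|\nabla h|^2,\qquad |Y|\le C\rho|\nabla h|,\qquad \rho|\nabla h|^2\ge|\nabla h|^p .
\end{equation}
For $k>0$ the set $\{h\ge k\}$ is relatively closed in $W$ and contained in $D$. So $(h-k)_+\eta$ is a Lipschitz function with compact support in $D$ whenever $\eta$ is Lipschitz with compact support in $W$.

\subsection{H\"older continuity of the difference}
The functions $u$ and $v$ need not have any modulus of continuity at $\partial D$. Nevertheless $h$ has a universal one.

\begin{lemma}\label{holder}
Let $(D,u,v)$ be admissible in $W$, and let $B_{2r}(x_0)\subset W$. Then
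\begin{equation}\label{hold}
|h(x)^p-h(y)^p|\le C\Big(\frac{|x-y|}{r}\Big)^{1-n/p}\qquad\text{for }x,y\in B_r(x_0).
\end{equation}
Moreover, if $h(x_0)\ge k>0$, then $G(x_0)\le C(n,p,k)/r$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(B_{2r}(x_0))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(x_0)$ and $|\nabla\eta|\le2/r$. For $\ve>0$ let $h_\ve=(h-\ve)_+\le2$, and consider the finite quantities
\[
I=\int\rho\,|\nabla h_\ve|^2h_\ve^{p^2-p}\eta^p,\qquad
J=\int (G\,h_\ve^p\,\eta)^p,\qquad
E=\int|\nabla\eta|^p .
\]
We test $\divg Y=0$ with $h_\ve^{p^2-p+1}\eta^p$. By \eqref{Y} and Young's inequality,
\[
I\le C\int G^{p-2}h_\ve^{p^2-p+2}\eta^{p-2}|\nabla\eta|^2 .
\]
Since $p^2-p+2\ge p(p-2)$, H\"older's inequality gives
\begin{equation}\label{I}
I\le C\int(G\,h_\ve^p\,\eta)^{p-2}|\nabla\eta|^2\le CJ^{\frac{p-2}{p}}E^{\frac2p}.
\end{equation}
Next let $\xi=h_\ve^p\eta$. Testing $\Delta_pu=0$ with $u\xi^p$ and using $|u|\le1$, we get $\int|\nabla u|^p\xi^p\le p^p\int|\nabla\xi|^p$. The same holds for $v$. By the last inequality in \eqref{Y},
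\begin{equation}\label{J}
J\le C\int|\nabla h_\ve|^ph_\ve^{p^2-p}\eta^p+CE\le C(I+E).
\end{equation}
Together, \eqref{I} and \eqref{J} give $I\le CE$. Therefore
\[
\int_{B_r(x_0)}|\nabla(h_\ve^p)|^p\le CI\le Cr^{n-p}.
\]
We apply Morrey's inequality and let $\ve\to0$ to obtain \eqref{hold}.

If $h(x_0)\ge k$, then \eqref{hold} shows that $h>0$ on $B_{cr}(x_0)$, where $c=c(n,p,k)$. This ball is therefore contained in $D$, and \eqref{C1} bounds $G(x_0)$.
\end{proof}

\subsection{Compactness and isolated points}

\begin{lemma}\label{compact}
Let $(D_j,u_j,v_j)$ be admissible in open sets $W_j\supset\{1/j<|x|<j\}$. Then there are a subsequence and a triple $(D,u,v)$, admissible in $\Rs$, with the following properties. The functions $h_j$ converge to $h$ locally uniformly in $\Rs$, and a point $x\ne0$ lies outside $D$ if and only if $\dist(x,\Rn\setminus D_j)\to0$.
\end{lemma}

\begin{proof}
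The functions $d_j=\min\{1,\dist(\cdot,\Rn\setminus D_j)\}$ are $1$-Lipschitz. By Lemma \ref{holder}, the $h_j$ are equicontinuous on compact subsets of $\Rs$. Along a subsequence, $d_j\to d$ and $h_j\to\tilde h$ locally uniformly in $\Rs$.

Let $D=\{x\neq0:d(x)>0\}$. Each compact subset of $D$ lies in $D_j$ for large $j$. So we may assume that $u_j\to u$ and $v_j\to v$ locally uniformly in $D$, with $u,v$ $p$-harmonic. Then $\tilde h=(v-u)_+$ in $D$. If $x\in\Rs\setminus D$, there are points $x_j\notin D_j$ with $x_j\to x$, and hence $\tilde h(x)=\lim h_j(x_j)=0$. Thus $h=\tilde h$, which is continuous.
\end{proof}

The next lemma is a known property of isolated singularities, cf.\ Kichenassamy and V\'eron \cite{KV}. We include the short proof. Set $\alpha=\frac{p-n}{p-1}\in(0,1)$, so that $|x|^\alpha$ is $p$-harmonic in $\Rs$.

\begin{lemma}\label{isolated}
Let $u$ be bounded and $p$-harmonic in a punctured neighbourhood of $0$. Then there are numbers $u(0)$ and $a$ such that, as $x\to0$,
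\[
u(x)=u(0)+a|x|^\alpha+o(|x|^\alpha),\qquad \nabla u(x)=a\nabla|x|^\alpha+o(|x|^{\alpha-1}).
\]
\end{lemma}

\begin{proof}
Let $\ell=\liminf_{x\to0}u(x)$, and choose $x_j\to0$ with $u(x_j)\to\ell$. For $\ve>0$, the function $u-\ell+\ve$ is positive near $0$. Harnack's inequality gives $u\le\ell+C\ve$ on the spheres $\{|x|=|x_j|\}$ for large $j$. By the maximum principle the same bound holds between these spheres. Hence $u$ has the limit $\ell$ at $0$, and we may assume that $\ell=0$.

Let $a^+(r)$ and $a^-(r)$ be the maximum and minimum of $r^{-\alpha}u$ on $\{|x|=r\}$. Comparison in the punctured ball gives
\[
a^-(r)|x|^\alpha\le u(x)\le a^+(r)|x|^\alpha\qquad\text{for }0<|x|\le r .
\]
So $a^+$ is nondecreasing and bounded, and it has a limit $a$ as $r\to0$. Also, the functions $u_r(x)=r^{-\alpha}u(rx)$ are locally bounded in $\Rs$.

Any $C^1_{\rm loc}$ limit $U$ of $u_r$, as $r\to0$, satisfies $U\le a|x|^\alpha$, with equality at some point. If $a=0$, then $U\equiv0$ by Harnack's inequality. If $a\ne0$, the two gradients agree and are nonzero at every contact point. Near such a point $a|x|^\alpha-U$ solves a uniformly elliptic linear equation, so the contact set is open by the strong maximum principle. In both cases $U=a|x|^\alpha$ in $\Rs$. Thus $u_r\to a|x|^\alpha$ in $C^1_{\rm loc}(\Rs)$, which is the assertion.
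\end{proof}

\subsection{The limiting problem}
In the proof below we use the inequality
\begin{equation}\label{hardy}
\int\Big|\nabla\Big(|\nabla u|^{\frac{p-2}{2}}\xi\Big)\Big|^2\le C\int|\nabla u|^{p-2}|\nabla\xi|^2 .
\end{equation}
It holds whenever $u$ is $p$-harmonic in $D$ and $\xi$ is Lipschitz with compact support in $D$. Its proof is independent of the rest of the article and is given in Lemma \ref{hardylemma}.

\begin{proof}[Proof of Theorem \ref{limit}]
After dividing $u$ and $v$ by a constant, the triple $(D,u,v)$ is admissible in $\Rs$, and $F=\Rs\setminus D$ is not empty. Suppose that $h(x_0)=M$ for some $x_0\in D$. In this proof the constants may also depend on $M$. Put
\[
\theta=M-h,\qquad \psi_s=(s-\theta)_+\quad\text{for }0<s\le M/2 .
\]
By Lemma \ref{holder},
\begin{equation}\label{grad}
G(x)\le C/|x|\qquad\text{on }\{\theta\le M/2\}.
\end{equation}
All the integrands below are understood to vanish outside $\{\theta\le M/2\}$.

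Let $\zeta_R$ be a cutoff function for $B_R(0)$, supported in $B_{2R}(0)$, with $|\nabla\zeta_R|\le2/R$. By \eqref{grad},
\begin{equation}\label{infinity}
\int_{\{\theta\le M/2\}}\big(|Y||\nabla\zeta_R|+\rho|\nabla\zeta_R|^2\big)\le CR^{n-p}\to0\qquad\text{as }R\to\infty .
\end{equation}
So our test functions need not vanish near infinity. More precisely, let $T:[0,M]\to[0,\infty)$ be Lipschitz, piecewise $C^1$, nonincreasing, and zero on $[M/2,M]$. Let $\eta$ be Lipschitz with $0\le\eta\le1$, equal to $0$ near the origin and to $1$ outside a ball. We test $\divg Y=0$ with $T(\theta)\eta^2\zeta_R$ and let $R\to\infty$. By \eqref{Y} and \eqref{infinity},
\begin{equation}\label{test}
\int\rho\,|T'(\theta)|\,|\nabla\theta|^2\eta^2\le C\int T(\theta)\,|Y|\,\eta\,|\nabla\eta| .
\end{equation}

\medskip
\noindent\textbf{Step I.} \emph{For every $0<t\le|x_0|$, the maximum of $h$ on $\{|x|=t\}$ equals $M$.}

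Otherwise there are $t<|x_0|$ and $s\in(0,M/2]$ with $\theta>s$ on $\{|x|=t\}$. We test with $\psi_s\chi_{\{|x|>t\}}\zeta_R$ and let $R\to\infty$. By \eqref{Y} and \eqref{infinity} we get $\int_{\{|x|>t\}}|\nabla\psi_s|^p=0$. Hence $\psi_s=0$ on $\{|x|\ge t\}$, which contradicts $\psi_s(x_0)=s$.

\medskip
\noindent\textbf{Step II.} \emph{The set $F$ accumulates at the origin.}

If not, Lemma \ref{isolated} applies to $u$ and $v$, with coefficients $a$ and $b$. By Step I,
\[
M=v(0)-u(0)+(b-a)t^\alpha+o(t^\alpha)\qquad\text{as }t\to0,
\]
so $a=b$. Since $(\alpha-1)(p-1)=1-n$, it follows from \eqref{vector} that $|Y(x)|=o(|x|^{1-n})$ as $x\to0$.

In \eqref{test} take $T(\theta)=(M/2-\theta)_+$, and take $\eta$ equal to $0$ on $B_{r/2}(0)$ and to $1$ outside $B_r(0)$, with $|\nabla\eta|\le2/r$. The right hand side tends to zero as $r\to0$. Hence $\psi_{M/2}$ is constant in $\Rs$. This is impossible, because it is positive at $x_0$ and zero on $F$.

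\medskip
\noindent\textbf{Step III.} \emph{There are $L\ge2$ and $0<r_0\le|x_0|$ such that $F$ meets $\{r/L\le|x|\le r\}$ for all $0<r\le r_0$.}

Otherwise there are $R_j\to0$ such that $F$ misses $\{R_j/j\le|x|\le R_j\}$. For large $j$ let $t_j=\min\{|x|:x\in F,\ |x|\ge R_j\}$. By Step II, $t_j\to0$. The set $F$ meets the sphere $\{|x|=t_j\}$ and misses $\{t_j/j\le|x|<t_j\}$.

Apply Lemma \ref{compact} to the triples $(t_j^{-1}D,u(t_j\,\cdot),v(t_j\,\cdot))$. The limit $(\tilde D,\tilde u,\tilde v)$ is admissible in $\Rs$. The set $\tilde D$ contains the punctured unit ball and omits a point of the unit sphere. Also $\tilde h\le M$, and by Step I equality holds somewhere on the unit sphere. This contradicts Step II, applied to the limit triple.

\medskip
\noindent\textbf{Step IV.} \emph{Energy estimates for a band of values.}

After a dilation we may assume that $r_0=1$. From now on the constants may also depend on $L$, but not on the parameters $s$, $k$ and $\tau$ introduced below. For integers $k\ge0$ let
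\[
r_k=L^{-k},\qquad A_k=\{r_{k+1}<|x|<r_k\},\qquad \mu=L^{p-n}>1 ,
\]
so that $r_k^{n-p}=\mu^k$. Let $\eta_k$ be equal to $0$ for $|x|\le r_{k+1}$, equal to $1$ for $|x|\ge r_k$, and affine in $|x|$ in between. Then $|\nabla\eta_k|\le2/r_k$, and \eqref{grad} gives
\begin{equation}\label{cut}
\int_{\{\theta\le M/2\}}\rho\,|\nabla\eta_k|^2\le C\mu^k .
\end{equation}
With $T(\theta)=(s-\theta)_+$, the inequalities \eqref{test} and \eqref{Y} give
\begin{equation}\label{cacc0}
\int\rho\,|\nabla\psi_s|^2\eta_k^2\le C\int\rho\,\psi_s|\nabla\psi_s|\,\eta_k|\nabla\eta_k| .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{cut}, the left hand side is at most $Cs^2\mu^k$. A second application of the Cauchy--Schwarz inequality yields
\begin{equation}\label{flux}
\int_{\{\theta\le s\}}\rho\,|\nabla\theta|\,\eta_k|\nabla\eta_k|\le Cs\,\mu^k\qquad\text{for }0<s\le M/2 .
\end{equation}

Now let $0<s\le\min\{M/2,1/2\}$, and set
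\[
\sigma=\sigma(s)=s^p\exp(-s^{-p}),\qquad \Gamma_s=\{x\in\Rs:\sigma<\theta(x)<s\}.
\]
We first need a logarithmic estimate of Moser's type. In \eqref{test} take
\[
T(\theta)=\big(1/\max\{\theta,\sigma\}-s^{-p}\big)_+ .
\]
On $\{\theta\le\sigma\}$ we have $T\le1/\sigma$, and we use \eqref{flux} with $\sigma$ in place of $s$. On $\{\sigma<\theta<s^p\}$ we have $T\le1/\theta$ and $|T'|=\theta^{-2}$, and we use Young's inequality and \eqref{cut}. The result is
\begin{equation}\label{log}
\int_{\{\sigma<\theta<s^p\}}\rho\,\frac{|\nabla\theta|^2}{\theta^2}\,\eta_k^2\le C\mu^k .
\end{equation}
Define
\[
\phi=\psi_s\,\beta(\theta),\qquad
\beta(\theta)=\begin{cases}0&\text{if }\theta\le\sigma,\\ s^p\log(\theta/\sigma)&\text{if }\sigma<\theta<s^p,\\ 1&\text{if }\theta\ge s^p.\end{cases}
\]
The function $\phi$ is locally Lipschitz in $\Rs$ and vanishes outside $\Gamma_s$.

We split the right hand side of \eqref{cacc0} into two parts. On $\{\theta\ge s^p\}$ we have $\psi_s=\phi$, and we use Young's inequality. On $\{\theta<s^p\}$ we use $\psi_s\le s$ and \eqref{flux} with $s^p$ in place of $s$. This gives
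\begin{equation}\label{cacc}
\int\rho\,|\nabla\psi_s|^2\eta_k^2\le C\int\rho\,\phi^2|\nabla\eta_k|^2+Cs^{p+1}\mu^k .
\end{equation}
Furthermore,
\[
|\nabla\phi|^2\le2|\nabla\psi_s|^2+2s^{2p+2}\,\frac{|\nabla\theta|^2}{\theta^2}\,\chi_{\{\sigma<\theta<s^p\}} .
\]
So \eqref{log} and \eqref{cacc} imply
\begin{equation}\label{cacc2}
\int\rho\,|\nabla(\phi\eta_k)|^2\le C\int\rho\,\phi^2|\nabla\eta_k|^2+Cs^{p+1}\mu^k .
\end{equation}

Let $P_1=|\nabla u|^{\frac{p-2}2}\phi$ and $P_2=|\nabla v|^{\frac{p-2}2}\phi$, extended by zero to $\Rs$. By Lemma \ref{hardylemma}, these functions belong to $W^{1,2}_{\rm loc}(\Rs)$. The quantity that we iterate is
\[
Q_k=Q_k(s)=\int_{\{|x|>r_k\}}\big(\rho\,|\nabla\psi_s|^2+|\nabla P_1|^2+|\nabla P_2|^2\big).
\]
It is nondecreasing in $k$. Apply \eqref{hardy} to $u$ and to $v$ with $\xi=\phi\eta_k\zeta_R$, and let $R\to\infty$ using \eqref{infinity}. Since $\rho\phi^2$ is comparable to $P_1^2+P_2^2$, the estimates \eqref{cacc} and \eqref{cacc2} give
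\begin{equation}\label{Q}
Q_k\le Cr_k^{-2}\int_{A_k}(P_1^2+P_2^2)+Cs^{p+1}\mu^k .
\end{equation}
In particular $Q_k\le C\mu^k$, by \eqref{grad}.

For the lower bound let $k\ge1$. By Steps I and III, the closed annulus $\overline{A_{k-1}}$ contains a point where $\psi_s=s$ and a point where $\psi_s=0$. Morrey's inequality on this annulus gives $\int_{A_{k-1}}|\nabla\psi_s|^p\ge cs^p\mu^k$. By the last inequality in \eqref{Y}, we conclude that
\begin{equation}\label{twosided}
cs^p\mu^k\le Q_k\le C\mu^k\qquad\text{for }k\ge1 .
\end{equation}
Consequently there is $s_1>0$ such that, for $s\le s_1$, the last term of \eqref{Q} is at most $Q_k/2$. Thus
\begin{equation}\label{Q2}
Q_k\le Cr_k^{-2}\int_{A_k}(P_1^2+P_2^2)\qquad\text{for }k\ge1,\ 0<s\le s_1 .
\end{equation}

\medskip
\noindent\textbf{Step V.} \emph{Choice of the band and conclusion.}

Let $0<\tau\le1/2$, and suppose that $P\in W^{1,2}(A_k)$ vanishes outside a set of measure at most $\tau|A_k|$. Then $P$ vanishes on at least half of $A_k$. The Sobolev--Poincar\'e inequality with exponent $q=\frac{2n}{n-1}$ and H\"older's inequality give
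\[
\int_{A_k}P^2\le(\tau|A_k|)^{1/n}\|P\|_{L^q(A_k)}^2\le C\tau^{1/n}r_k^2\int_{A_k}|\nabla P|^2 .
\]
We apply this to $P_1$ and $P_2$ in \eqref{Q2}. If $|\Gamma_s\cap A_k|\le\tau|A_k|$, we obtain $Q_k\le C\tau^{1/n}Q_{k+1}$. Fix $\tau$ so small that $C\tau^{1/n}\le\mu^{-4}$. Then, for all $k\ge1$ and $0<s\le s_1$,
\begin{equation}\label{gain}
|\Gamma_s\cap A_k|\le\tau|A_k|\quad\Longrightarrow\quad Q_k(s)\le\mu^{-4}Q_{k+1}(s).
\end{equation}

Fix an integer $m\ge2/\tau$, and define $s_{j+1}=\sigma(s_j)$ for $1\le j<m$. The sets $\Gamma_{s_1},\dots,\Gamma_{s_m}$ are pairwise disjoint. So for each $k$, at most $1/\tau$ of them violate the hypothesis of \eqref{gain}.

Let $N\ge1$ be arbitrary. By averaging over $j$, there is $j\le m$ for which this hypothesis fails for at most $N/(\tau m)\le N/2$ of the indices $k\in\{1,\dots,N\}$. At those indices we use $Q_k\le Q_{k+1}$, and at the others we use \eqref{gain}. Together with \eqref{twosided}, this gives
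\[
cs_m^p\le cs_j^p\le Q_1(s_j)\le\mu^{-2N}Q_{N+1}(s_j)\le C\mu^{1-N}.
\]
The number $s_m>0$ does not depend on $N$. Letting $N\to\infty$ gives a contradiction.
\end{proof}

\section{Proof of invariance}\label{invariance}

We first turn Theorem \ref{limit} into a uniform estimate on wide annuli.

\begin{lemma}\label{drop}
For every $\ve>0$ there are $\Lambda>1$ and $\delta>0$, depending only on $n$, $p$ and $\ve$, with the following property. Let $(D,u,v)$ be admissible in $W=\{t/\Lambda<|x-z|<\Lambda t\}$, and assume that the sphere $S=\{|x-z|=t\}$ is not contained in $D$. If $M\ge\ve$ and $h\le M$ in $W$, then $h\le M-\delta$ on $S$.
\end{lemma}

\begin{proof}
We may take $z=0$ and $t=1$. If the statement fails for $\Lambda=j$ and $\delta=1/j$ for every $j\ge2$, we find admissible triples $(D_j,u_j,v_j)$, numbers $M_j\ge\ve$ and unit vectors $x_j,y_j$ such that
\[
h_j\le M_j,\qquad h_j(x_j)>M_j-1/j,\qquad y_j\notin D_j .
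\]
Since $h_j\le2$, we have $M_j\le3$. Along a subsequence $M_j\to M\ge\ve$, $x_j\to x_*$ and $y_j\to y_*$. Lemma \ref{compact} gives a triple admissible in $\Rs$ with $y_*\notin D$ and $h\le M=h(x_*)$. This contradicts Theorem \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in\Omega$. The main point is Step I, in which the neighbourhood does not depend on the modulus of continuity of the data.

\medskip
\noindent\textbf{Step I.} \emph{Let $K\ne\emptyset$ be a sparse compact set and let $\ve>0$. There is an open set $U\supset K$ such that}
\begin{equation}\label{uniform}
H\varphi_2(x_0)\le H\varphi_1(x_0)+\ve
\end{equation}
\emph{whenever $\varphi_1,\varphi_2\in C(\bd)$ take values in $[-1,1]$ and agree on $\bd\setminus U$.}

Take $\Lambda$ and $\delta$ from Lemma \ref{drop}, and an integer $N>2/\delta$. We construct open neighbourhoods $U_0\supset U_1\supset\dots\supset U_N$ of $K$, starting with $U_0=\Rn\setminus\{x_0\}$.

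Suppose that $U_j$ is given. For each $z\in K$ choose $t$ satisfying \eqref{sparse} and so small that $B_t(z)\subset U_j$. Finitely many of these balls, say $B_{t_i}(z_i)$, cover $K$. Put
\[
V_j=\bigcup_iB_{t_i}(z_i),\qquad W_{j,i}=\{t_i/\Lambda<|x-z_i|<\Lambda t_i\},\qquad
U_{j+1}=V_j\setminus\bigcup_i\overline{W_{j,i}} .
\]
By \eqref{sparse}, $U_{j+1}$ is an open set containing $K$. We take $U=U_N$.

Let $u=H\varphi_1$ and $v=H\varphi_2$. Let $h=(v-u)_+$ in $\Omega$ and $h=0$ outside $\Omega$. This function is continuous at every point outside $\bd\cap U$. The numbers
\[
M_j=\sup_{\Rn\setminus U_j}h
\]
are nondecreasing in $j$ and at most $2$. Suppose that \eqref{uniform} fails, that is, $M_0>\ve$.

Let $j<N$. Each annulus $W_{j,i}$ is disjoint from $U_{j+1}\supset U$. Therefore $(\Omega\cap W_{j,i},u,v)$ is admissible in $W_{j,i}$, and $h\le M_{j+1}$ there. The sphere $\{|x-z_i|=t_i\}$ meets $\bd$, so Lemma \ref{drop} gives $0\le h\le M_{j+1}-\delta$ on it. The same bound thus holds on $\partial V_j$. On $\bd\setminus V_j$ we have $u=v$. The weak comparison principle in $\Omega\setminus\overline{V_j}$ now shows that $h\le M_{j+1}-\delta$ outside $V_j$.

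As $V_j\subset U_j$, we obtain $M_j\le M_{j+1}-\delta$. Hence $M_N\ge N\delta>2$, a contradiction.

\medskip
\noindent\textbf{Step II.} \emph{Let $K$, $\ve$ and $U$ be as in Step I. Let $\Phi:\bd\to[-1,1]$ be lower semicontinuous, and let $\Phi^U$ be equal to $1$ on $\bd\cap U$ and to $\Phi$ elsewhere. Then $\Phi^U$ is lower semicontinuous, and}
\begin{equation}\label{uniform2}
\uH\Phi^U(x_0)\le\uH\Phi(x_0)+\ve .
\end{equation}

Choose continuous functions $\varphi_j$ and $\tilde\varphi_j$ on $\bd$, with values in $[-1,1]$, that increase to $\Phi$ and to $2\chi_U-1$ respectively. Then $\max\{\varphi_j,\tilde\varphi_j\}$ increases to $\Phi^U$ and agrees with $\varphi_j$ outside $U$. So \eqref{uniform2} follows from \eqref{uniform} and Lemma \ref{lsc}(1).

\medskip
\noindent\textbf{Step III.} \emph{Countable unions.}

By homogeneity we may assume that $|f|,|g|\le1$. Let $Z\subset\bigcup_{i\ge1}K_i$ with $K_i$ sparse and compact. Let $\ve>0$, and let $U^{i}$ be the neighbourhood given by Step I for $K_i$ and $2^{-i}\ve$.

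Let $\Phi_0$ be lower semicontinuous with $f\le\Phi_0\le1$, and define $\Phi_i=(\Phi_{i-1})^{U^i}$. By Step II,
\[
\uH\Phi_i(x_0)\le\uH\Phi_0(x_0)+\ve\qquad\text{for all }i .
\]
The $\Phi_i$ increase to a lower semicontinuous function $\Phi_\infty$. It satisfies $\Phi_\infty\ge f$ everywhere and $\Phi_\infty=1$ on $Z$. Hence $g\le\Phi_\infty$.

Let $\varphi\le\Phi_\infty$ be continuous. The relatively open sets $\{\Phi_i>\varphi-\ve\}$ increase and cover the compact set $\bd$. So $\varphi\le\Phi_i+\ve$ for some $i$, and $H\varphi(x_0)\le\uH\Phi_0(x_0)+2\ve$. By Lemma \ref{lsc}(1),
\[
\uH g(x_0)\le\uH\Phi_\infty(x_0)\le\uH\Phi_0(x_0)+2\ve .
\]
We take the infimum over $\Phi_0$, using Lemma \ref{lsc}(2), and let $\ve\to0$. This gives $\uH g(x_0)\le\uH f(x_0)$. Exchanging $f$ and $g$ gives equality. The assertion for the lower solutions follows by considering $-f$ and $-g$.
\end{proof}

\section{A weighted inequality for the $p$-Laplace equation}\label{weighted}

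In this section we prove \eqref{hardy}. The differential inequality \eqref{bochner} corresponds to the case $s=-2$ of the computation in \cite{Sar}. There the admissible range is $s>-1-\frac{p-1}{n-1}$, and for $s=-2$ this means $p>n$. We need the estimate with an arbitrary Lipschitz function in place of a cutoff, so we give the details.

\begin{lemma}\label{hardylemma}
Let $u$ be $p$-harmonic in an open set $D$, and let $\xi$ be Lipschitz with compact support in $D$. Then $|\nabla u|^{\frac{p-2}{2}}\xi\in W^{1,2}_0(D)$, and \eqref{hardy} holds with $C=C(n,p)$.
\end{lemma}

\begin{proof}
Let $w=|\nabla u|$. On the open set $\{w>0\}$, where $u$ is smooth, put $\nu=\nabla u/w$ and $A=I+(p-2)\nu\otimes\nu$. Differentiating the equation gives
\[
\divg(w^{p-2}A\nabla u_{x_k})=0,\qquad k=1,\dots,n .
\]
We multiply by $w^{-2}u_{x_k}$ and sum over $k$. Since $\nabla w=D^2u\,\nu$, we find
\begin{equation}\label{ident}
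\divg(w^{p-3}A\nabla w)=w^{p-4}\big(|D^2u|^2+(p-4)|\nabla w|^2-2(p-2)w_\nu^2\big),
\end{equation}
where $w_\nu=\nabla w\cdot\nu$.

At a given point choose orthonormal coordinates with $e_n=\nu$. Then $w_{x_i}=u_{x_ix_n}$, and the equation reads $\sum_{i<n}u_{x_ix_i}=-(p-1)w_\nu$. By the Cauchy--Schwarz inequality,
\[
|D^2u|^2\ge2\big(|\nabla w|^2-w_\nu^2\big)+\Big(1+\frac{(p-1)^2}{n-1}\Big)w_\nu^2 .
\]
Inserting this into \eqref{ident}, we obtain
\begin{equation}\label{bochner}
\begin{aligned}
\divg(w^{p-3}A\nabla w)&\ge w^{p-4}\Big((p-2)\big(|\nabla w|^2-w_\nu^2\big)+\frac{(p-1)(p-n)}{n-1}\,w_\nu^2\Big)\\
&\ge\kappa\,w^{p-4}|\nabla w|^2,
\end{aligned}
\end{equation}
where $\kappa=\min\big\{p-2,\frac{(p-1)(p-n)}{n-1}\big\}>0$.

For $\ve>0$ let $\vartheta_\ve(t)=\min\{1,(t/\ve-1)_+\}$. The function $\xi^2\vartheta_\ve(w)$ is Lipschitz and has compact support in $\{w>0\}$. We multiply \eqref{bochner} by it and integrate by parts. The term containing $\vartheta_\ve'$ is nonpositive and can be dropped, so
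\[
\kappa\int w^{p-4}|\nabla w|^2\xi^2\vartheta_\ve(w)\le2(p-1)\int w^{p-3}|\nabla w|\,|\xi|\,|\nabla\xi|\,\vartheta_\ve(w).
\]
By the Cauchy--Schwarz inequality and monotone convergence as $\ve\to0$,
\begin{equation}\label{hardy0}
\int_{\{w>0\}}w^{p-4}|\nabla w|^2\xi^2\le\frac{4(p-1)^2}{\kappa^2}\int w^{p-2}|\nabla\xi|^2 .
\end{equation}
The functions $(w^{\frac{p-2}{2}}-\ve)_+\xi$ are Lipschitz and converge uniformly to $w^{\frac{p-2}{2}}\xi$. By \eqref{hardy0}, their Dirichlet integrals are at most $C\int w^{p-2}|\nabla\xi|^2$. The lemma follows by weak lower semicontinuity.
\end{proof}

\section{Uniqueness and nonuniqueness}\label{unique}

In the first two theorems of this section, $Z$ is any set as in Theorem \ref{main}. We begin with the nonlinear form of Lindel\"of's principle.

\begin{theorem}\label{lindelof}
Let $v$ be $p$-subharmonic and bounded above in $\Omega$, and let $u$ be $p$-superharmonic and bounded below in $\Omega$. If
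\[
\limsup_{x\to y}v(x)\le\liminf_{x\to y}u(x)\qquad\text{for all }y\in\bd\setminus Z,
\]
then $v\le u$ in $\Omega$.
\end{theorem}

\begin{proof}
Choose $m>0$ with $v\le m$ and $u\ge-m$. Let $f(y)=\max\{-m,\limsup_{x\to y}v(x)\}$ for $y\in\bd$. Let $g=f$ outside $Z$ and $g=-m$ on $Z$. Then $-v\in\mathcal U_{-f}$ and $u\in\mathcal U_g$. By Theorem \ref{main}, $v\le\lH f\le\uH f=\uH g\le u$.
\end{proof}

\begin{theorem}\label{resolutive}
Let $f:\bd\to\R$ be bounded, and suppose that its restriction to $\bd\setminus Z$ is continuous. Then $f$ is resolutive, and $Hf$ is the only bounded $p$-harmonic function in $\Omega$ that tends to $f(y)$ at every $y\in\bd\setminus Z$. In particular, every bounded function with at most countably many discontinuities is resolutive.
\end{theorem}

\begin{proof}
Let $y\in\bd\setminus Z$ and $\ve>0$. If $C_0$ is large, the function $\varphi(x)=f(y)+\ve+C_0|x-y|$ satisfies $\varphi\ge f$ on $\bd\setminus Z$. By Theorem \ref{main},
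\[
\uH f=\uH\min\{f,\varphi\}\le H\varphi .
\]
Since $\ve$ is arbitrary, $\limsup_{x\to y}\uH f(x)\le f(y)$. In the same way $\liminf_{x\to y}\lH f(x)\ge f(y)$. So both Perron solutions tend to $f(y)$ at $y$. By Theorem \ref{lindelof}, at most one bounded $p$-harmonic function has these limits.

For the last assertion, note that a point of discontinuity is never isolated in $\bd$.
\end{proof}

Applying Theorem \ref{main} to characteristic functions gives a general form of the answer to Baernstein's question.

\begin{theorem}
If $Z$ is as in Theorem \ref{main}, then $\omega_p(E\cup Z)=\omega_p(E\setminus Z)$ for every $E\subset\bd$. In particular, $\omega_p(\overline E)=\omega_p(E)$ whenever $\overline E\setminus E$ is countable.
\end{theorem}

\begin{proof}
The characteristic functions of $E\cup Z$ and $E\setminus Z$ agree outside $Z$. No point of $\overline E\setminus E$ is isolated in $\bd$.
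\end{proof}

\begin{remark}\label{sharp}
If $z$ is isolated in $\bd$, then $\chi_{\{z\}}$ is continuous. So $H\chi_{\{z\}}$ is a nonzero bounded solution that vanishes at all other boundary points, and uniqueness fails. Hence a countable set $Z\subset\bd$ can be ignored for all bounded data if and only if it contains no isolated point of $\bd$.
\end{remark}

\begin{remark}
Sparse sets can be large. Let $\mathcal I=\bigcup_{j\ge1}\{2^j+1,\dots,2^j+j\}$ and
\[
\mathcal C=\Big\{\sum_{i\ge1,\ i\notin\mathcal I}a_i2^{-i}:a_i\in\{0,1\}\Big\}.
\]
Since $\mathcal I$ has density zero, the mass distribution principle shows that $\mathcal C^{n-1}$ has Hausdorff dimension $n-1$. In the maximum norm, no two points of $\mathcal C^{n-1}$ are at a distance strictly between $2^{-2^j-j}$ and $2^{-2^j-1}$. So if $\Omega$ is a ball, every bi-Lipschitz image of $\mathcal C^{n-1}$ in $\bd$ is a sparse set of dimension $n-1$. We do not know whether Theorem \ref{main} holds for every compact set of $p$-harmonic measure zero.
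\end{remark}

\end{document}
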